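\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notations}[theorem]{Notations}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\oc}{\mathcal{O}}
\newcommand{\vc}{\mathcal{V}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}

\title[N\'eron-Severi groups with base locus]
{N\'eron-Severi groups of hypersurfaces with base locus: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Di Gennaro and Franco which
describes, with integer coefficients, the intermediate
N\'eron-Severi group of a very general hypersurface through a given
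subscheme of a smooth projective variety. The proof needs no
blowing-up and no irreducibility theorem for monodromy, and it does
not assume the result with rational coefficients.
\end{abstract}

\maketitle

\section{Introduction}

Lopez \cite{Lopez}, developing a method of Griffiths and Harris
\cite{GH}, determined the Picard group of a very general surface of
large degree through a smooth curve in $\Proj^3$. More general base
loci were treated by Brevik and Nollet \cite{BN}, and cycles of
middle dimension on hypersurfaces of higher dimension by Otwinowska
and Saito \cite{OS} and by Di Gennaro and Franco
\cite{Mon,IJM,RCMP,DF}. This note concerns the extension of Lopez's
theorem obtained in \cite{DF}.

For a smooth complex projective variety $X$, let
$NS_i(X;\Z)\subseteq H^{2(\dim X-i)}(X;\Z)$ be the group of classes
of algebraic $i$-cycles, and let $NS_i(X;\Q):=NS_i(X;\Z)\otimes\Q$.
Fix a smooth irreducible complex projective variety $Y\subset\Proj$
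of dimension $m+1=2r+1\geq3$, and write
$\vc_e\subseteq H^0(Y,\oc_Y(e))$ for the space of restrictions of
forms of degree $e$. If $\iota:X\hookrightarrow Y$ is a smooth member
of $|\vc_d|$, the Lefschetz Hyperplane Theorem lets us regard
$H^m(Y;\Z)$ as a subgroup of $H^m(X;\Z)$. The \emph{vanishing
cohomology} of $X$ is the kernel of
$\iota_*:H^m(X;\Q)\to H^{m+2}(Y;\Q)$, that is, the orthogonal
complement of $H^m(Y;\Q)$.

\begin{theorem}[Di Gennaro--Franco]\label{main}
Let $\overline X\in|\vc_d|$ and $G_i\in|\vc_{d_i}|$, $1\le i\le r$,
be smooth hypersurfaces forming a regular sequence, with
$d>d_1>\dots>d_r$, and let $Z$ be a closed subscheme of their
intersection. Let $X$ be very general among the members of $|\vc_d|$
which contain $Z$, and suppose that its vanishing cohomology is not
purely of type $(r,r)$. Let $\Delta_1,\dots,\Delta_s$ be the
irreducible components, in any order, of
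$\Delta:=X\cap G_1\cap\dots\cap G_r$. Write $H^m(X;\Z)_\Delta$ for
the span of their classes, $H^m(X;\Z)_{\Delta^-}$ for the span of the
first $s-1$ of them, and similarly over $\Q$. Then:
\begin{enumerate}
\item $[\Delta_1],\dots,[\Delta_s]$ form a basis of
$H^m(X;\Z)_\Delta$;
\item $NS_r(X;\Z)=\left[NS_r(X;\Z)\cap H^m(Y;\Z)\right]\oplus
H^m(X;\Z)_{\Delta^-}$;
\item $NS_r(X;\Q)=NS_{r+1}(Y;\Q)\oplus H^m(X;\Q)_{\Delta^-}$.
\end{enumerate}
\end{theorem}

Part (2) is the main result of Di Gennaro and Franco's paper
(\cite{DF}, Theorem 1.2), and the case
$Z=\overline X\cap G_1\cap\dots\cap G_r$ of the whole statement is
their Theorem 4.6. They take (1) and (3) from \cite{RCMP}. To pass to
integer coefficients they prove that the Gysin map of the singular
divisor $X\cap G_i\subset G_i$ is injective, which involves the
Borel-Moore homology of a blowing-up, links of singularities and an
induction on $r$. They conclude by a second induction, based on the
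irreducibility theorem for monodromy proved in \cite{Mon}.

Our approach is to remove $T:=G_1\cap\dots\cap G_r$ from $Y$. The
hypersurfaces through $Z$ are hyperplane sections of $Y-T$, and the
one cut out by $X$ is exactly $X-\Delta$. A single diagram, comparing
the pairs $(Y,Y-T)$ and $(X,X-\Delta)$, then gives the following.

\begin{theorem}\label{top}
Let $\overline X$, $G_i$ and $Z$ be as in Theorem \ref{main}, and let
$X\in|\vc_d|$ be Zariski general containing $Z$, with no assumption
on its Hodge structure. Set
$$\Lambda:=H^m(Y;\Z)+H^m(X;\Z)_\Delta\subseteq H^m(X;\Z).$$
Then:
\begin{enumerate}
\item $H^m(X;\Z)/\Lambda$ is torsion free;
\item an integral combination $\sum n_i[\Delta_i]$ lies in
$H^m(Y;\Z)$ if and only if $n_1=\dots=n_s$.
\end{enumerate}
\end{theorem}

If the rational statement is taken as known, as it is in \cite{DF},
then Theorem \ref{main}, (2) follows at once, and the proof ends with
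Section 3. In Section 4 we prove the rational statement as well. Let
$z_1,\dots,z_N$ be the Galois conjugates of an $r$-cycle on the
generic hypersurface. We show that the cycle $\sum z_j\times z_j$
yields an identity
$$\sum_j(z_j\cdot u)(z_j\cdot v)=c\,(u\cdot v)\qquad
\text{for all }u,v\perp\Lambda.$$
The assumption on the Hodge structure forces $c=0$, and for $u=v$ we
are left with a vanishing sum of squares. This replaces the study of
the monodromy representation. The main tools of the whole proof are
the Lefschetz Theorem for smooth quasi-projective varieties, the
Hodge-Riemann relations, and the first properties of Chow groups.

Several ingredients come from earlier work. The quasi-projective
Lefschetz Theorem, the very ampleness of the linear system away from
$T$ and the absence of torsion in $H_{m+1}(T;\Z)$ all appear in
\cite{DF}, in the proof of the theorem on the Gysin map. So do the
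bounds on $\Sing T$ and $\Sing\Delta$, which are quoted there from
\cite{IJM} and which we prove in Lemma \ref{sing}. Describing cycles
on the fibre square of a universal hypersurface by projecting to
$Y\times Y$ is a method of Voisin \cite{Voisin}, now standard in work
on the Franchetta property; see for instance (\cite{Lat}, Proposition
2.14). Lemma \ref{generic} adapts it to a base locus. Its use in
place of irreducibility is analogous to the second moment
computations of Katz \cite{Katz}.

\begin{remark}
That the $d_i$ are distinct from each other is used only through
Lemma \ref{sing}. This hypothesis cannot be dropped from Theorem
\ref{main} (\cite{DF}, Remark 1.4).
\end{remark}

\section{Some preliminary facts}

\begin{notations}\label{nota}
(i) Coefficients are in $\Z$ when none are shown, and $h$ is the
hyperplane class. Let $L\subseteq\vc_d$ be the space of sections
vanishing on $Z$. For $X\in|L|$ we put
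$$T:=G_1\cap\dots\cap G_r,\qquad U:=Y-T,\qquad
X^0:=X\cap U=X-\Delta.$$

(ii) If $C$ is a closed algebraic subset of a smooth projective
variety $M$ of dimension $n$, duality gives
$H^i(M,M-C)\cong H_{2n-i}(C)$. If $C$ has pure dimension $e$, its
components form a basis of $H_{2e}(C)$. For these facts, and for
Borel-Moore homology $H^{BM}_\bullet$, see (\cite{Fulton}, \S19.1).
\end{notations}

We use the Lefschetz Theorem in the following form (\cite{GM}, Part
II, \S\S1.1--1.2; \cite{HL}).

\begin{theorem}[Goresky--MacPherson, Hamm--L\^e]\label{lef}
Let $M$ be a smooth connected locally closed subvariety of dimension
$n$ of a complex projective space, and let $H$ be a general
hyperplane. Then $H_i(M,M\cap H)=0$ for $i<n$.
\end{theorem}

By universal coefficients, $H^i(M,M\cap H)$ is then zero for $i<n$
and torsion free for $i=n$. So the restriction
$H^i(M)\to H^i(M\cap H)$ is bijective for $i<n-1$, and injective with
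torsion free cokernel for $i=n-1$.

\begin{lemma}\label{sing}
Let $F_i\in|\vc_{e_i}|$, $1\le i\le t$, be smooth hypersurfaces of
pairwise distinct degrees. The set $S$ of points of
$F:=F_1\cap\dots\cap F_t$ at which they fail to be transversal has
dimension at most $t-2$.
\end{lemma}

\begin{proof}
The differentials of the equations define a map
$\phi:\bigoplus_i\oc_F(-e_i)\to\Omega_Y|_F$. In the projective bundle
of lines in $\bigoplus_i\oc_F(-e_i)$, the lines killed by $\phi$ form
a closed subset $\Sigma$, whose image in $F$ is $S$. Let $\xi$ be the
first Chern class of the dual of the tautological line bundle. The
$j$-th coordinate is a section of a line bundle of class $\xi-e_jh$.
Since $F_i$ is smooth, the coordinates of index $j\ne i$ have no
common zero on $\Sigma$. Hence
$$\prod_{j\ne i}(\xi-e_jh)=0\quad\text{in }H^{2t-2}(\Sigma;\Q),
\qquad 1\le i\le t.$$
By Lagrange interpolation these $t$ products span the forms of degree
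$t-1$ in $\xi$ and $h$, so $h^{t-1}=0$ on $\Sigma$. If we had
$\dim S\ge t-1$, then $\Sigma$ would contain a subvariety of
dimension $t-1$ generically finite over its image in $Y$, and
$h^{t-1}$ would have positive degree on it.
\end{proof}

\begin{lemma}\label{geom}
\begin{enumerate}
\item $T$ is reduced and irreducible, of dimension $r+1$.
\item A general $X\in|L|$ is smooth, $\Delta$ has pure dimension $r$,
and $X,G_1,\dots,G_r$ are transversal at a general point of each
$\Delta_i$.
\item $L$ embeds $U$ as a locally closed subvariety of a projective
space.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $t\le r$, the complete intersection $G_1\cap\dots\cap G_t$
has dimension $2r+1-t$ and is smooth in codimension one by Lemma
\ref{sing}. Hence it is normal. It is also connected, being an ample
divisor in the preceding one (\cite{Hart}, II.8.23 and III.7.9).

(2) Being smooth and not containing $T$ are open conditions, and
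$\overline X$ satisfies them. By Lemma \ref{sing}, transversality
fails in dimension at most $r-1$.

(3) Let $g_i$ be an equation of $G_i$, so that
$g_i\vc_{d-d_i}\subseteq L$. For a linear form $\ell$, the section
$g_i\ell^{d-d_i}\in L$ defines an affine chart of the target, and the
preimages $\{g_i\ell\ne0\}$ of these charts cover $U$. Each preimage
is embedded in its chart, because the coordinates $x_j/\ell$ of
$\Proj$ are among the ratios of sections of $L$ to $g_i\ell^{d-d_i}$.
\end{proof}

\section{Proof of Theorem \ref{top}}

\begin{proof}[Proof of Theorem \ref{top}]
Restriction maps the cohomology sequence of the pair $(Y,U)$ to that
of $(X,X^0)$. By Notations \ref{nota}, (ii), this gives a commutative
diagram with exact rows:
$$
\setlength{\arraycolsep}{3pt}
\begin{array}{ccccccccc}
H^{m-1}(U)&\to&H_{m+2}(T)&\to&H^m(Y)&\to&H^m(U)&\to&H_{m+1}(T)\\[2pt]
\downarrow{\scriptstyle\rho'}&&\downarrow{\scriptstyle\tau}&&
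\downarrow&&\downarrow{\scriptstyle\rho}&&\\[2pt]
H^{m-1}(X^0)&\to&H_m(\Delta)&\to&H^m(X)&\to&H^m(X^0).&&
\end{array}
$$
It has three properties.
\begin{itemize}
\item[(a)] The map $\rho'$ is bijective, and $\rho$ is injective with
torsion free cokernel. This is Theorem \ref{lef} for $U$, embedded by
$L$.
\item[(b)] We have $H_{m+2}(T)=\Z[T]$ and $\tau[T]=\sum_i[\Delta_i]$.
Indeed, $T$ is irreducible, and the coefficient of $[\Delta_i]$ can
be computed near a general point of $\Delta_i$, where $T$ is smooth
and transversal to $X$.
\item[(c)] The group $H_{m+1}(T)$ is torsion free. Indeed,
$H_{m+1}(\Sing T)=0$ for dimension reasons, so $H_{m+1}(T)$ injects
into
$$H^{BM}_{m+1}(T_{\reg})\cong H^1(T_{\reg})=
\operatorname{Hom}(H_1(T_{\reg}),\Z).$$
\end{itemize}

(1) Let $I$ be the image of $H^m(Y)$ in $H^m(U)$. By the bottom row,
$\Lambda$ is the preimage of $\rho(I)$ in $H^m(X)$. So
$H^m(X)/\Lambda$ injects into the middle term of the exact sequence
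$$0\to H^m(U)/I\to H^m(X^0)/\rho(I)\to
\operatorname{coker}\rho\to0.$$
The left term is a subgroup of $H_{m+1}(T)$, hence torsion free by
(c). The right term is torsion free by (a). Therefore so is the
middle term.

(2) By (b), $\sum_i[\Delta_i]=[T]|_X$ lies in $H^m(Y)$. Conversely,
suppose that $\delta\in H_m(\Delta)$ maps to $\beta|_X$, with
$\beta\in H^m(Y)$. Then $\beta$ vanishes on $X^0$, hence on $U$ by
(a), so $\beta=n[T]$ for some $n\in\Z$. Thus $\delta-n\tau[T]$ maps
to zero in $H^m(X)$, and it comes from $H^{m-1}(X^0)$. Since $\rho'$
is onto, $\delta$ lies in the image of $\tau$, which is generated by
$\sum_i[\Delta_i]$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{notations}\label{fields}
Choose a countable algebraically closed field $k\subset\C$ over which
$Y$, $Z$ and the $G_i$ are defined, and a basis of $L$ defined over
$k$. From now on $X=\{f=0\}$ is general in the sense of Lemma
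\ref{geom} and Theorem \ref{top}, and the coordinates of $f\in L$ are
algebraically independent over $k$. This excludes only countably many
proper closed subsets of $L$. The coordinates of $f$ generate over
$k$ a field $K\subset\C$, which is the function field of the affine
$k$-space $L$. The equation $f=0$ defines a model $X_K$ of $X$,
namely the generic fibre of the universal hypersurface over $L$.

Every class in $NS_r(X;\Z)$ is represented by a cycle $z$ defined
over the algebraic closure $\overline K\subset\C$. Indeed, each
connected component of the Hilbert scheme of $X$ has a
$\overline K$-point, and the cycle class is constant on it. We write
$z=z_1,\dots,z_N$ for the conjugates of $z$ over $K$. The cycles
$\sum z_j$ and $\sum z_j\times z_j$ are Galois invariant, hence
defined over $K$.

We denote Chow groups by $A^\bullet$, and the diagonal of $X\times X$
by $D$.
\end{notations}

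\begin{lemma}\label{generic}
\begin{enumerate}
\item An $r$-cycle on $X$ defined over $K$ is rationally equivalent
to $\gamma|_X+\delta$, where $\gamma\in A^r(Y)$ and $\delta$ is
supported on $\Delta$.
\item An $m$-cycle on $X\times X$ defined over $K$ is rationally
equivalent to $\gamma|_{X\times X}+cD+\delta$, where
$\gamma\in A^m(Y\times Y)$, $c\in\Z$, and $\delta$ is supported on
$(\Delta\times X)\cup(X\times\Delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $n=1$ for (1) and $n=2$ for (2). Working over $k$, let
$M\subseteq U^n$ be the open set of $n$-tuples of distinct points,
and set
$$E:=\{(g,y_1,\dots,y_n)\in L\times M:\ g(y_1)=\dots=g(y_n)=0\}.$$
By Lemma \ref{geom}, (3), these $n$ linear conditions on $g$ are
independent, so $E$ is a vector bundle over $M$. The generic fibre of
$E\to L$ is the open subset $E_K=X_K^n\cap M_K$ of $X_K^n$. The three
pull-backs
$$A^{nr}(Y^n)\to A^{nr}(M)\to A^{nr}(E)\to A^{nr}(E_K)$$
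are onto: the outer ones by taking closures of cycles, and the middle
one because $E$ is a vector bundle (\cite{Fulton}, Proposition 1.9).
So the given cycle agrees in $A^{nr}(E_K)$ with the restriction of
some $\gamma\in A^{nr}(Y^n)$. By the localization sequence
(\cite{Fulton}, Proposition 1.8), their difference on $X_K^n$ is
equivalent to a cycle supported on the complement of $E_K$.

Now extend scalars to $\C$. The complement becomes $\Delta$ if $n=1$,
and $D\cup(\Delta\times X)\cup(X\times\Delta)$ if $n=2$. As $D$ is
irreducible of dimension $m$, the lemma follows.
\end{proof}

\begin{proposition}\label{NL}
If the vanishing cohomology of $X$ is not purely of type $(r,r)$,
then $NS_r(X;\Z)\subseteq\Lambda$.
\end{proposition}

\begin{proof}
Let $z=z_1,\dots,z_N$ be as in Notations \ref{fields}, and use Lemma
\ref{generic}, (2) to write
\begin{equation}\label{dec}
\sum_j z_j\times z_j\sim\gamma|_{X\times X}+cD+\delta.
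\end{equation}
Let $V\subseteq H^m(X;\Q)$ be the orthogonal complement of $\Lambda$
for the intersection form. A class $u\in V_\C$ is orthogonal to
$H^m(Y)$, so $\iota_*u=0$. It is also orthogonal to the basis
$[\Delta_i]$ of $H_m(\Delta)$, so $u|_\Delta=0$. Hence, for
$u,v\in V_\C$, the class $u\times v$ pushes forward to zero on
$Y\times Y$, and restricts to zero on $\Delta\times X$ and on
$X\times\Delta$. It therefore pairs to zero with
$\gamma|_{X\times X}$ and with each component of $\delta$. Pairing it
with (\ref{dec}) gives
\begin{equation}\label{squares}
\sum_j(z_j\cdot u)(z_j\cdot v)=c\,(u\cdot v)\qquad
\text{for all }u,v\in V_\C.
\end{equation}

By hypothesis there is a class $\omega\ne0$ of type $(p,q)\neq(r,r)$
in $H^m(X;\C)$ with $\iota_*\omega=0$. Because of their types,
$\omega$ and $\overline\omega$ are orthogonal to every algebraic
class; in particular they lie in $V_\C$. Moreover $\omega$ is
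primitive, since $d\,h\cup\omega=\iota^*\iota_*\omega=0$. So
$\omega\cdot\overline\omega\ne0$ by the Hodge-Riemann relations.
Taking $(u,v)=(\omega,\overline\omega)$ in (\ref{squares}) we get
$c=0$.

Now take $u=v\in V$. Then (\ref{squares}) says that a sum of squares
of rational numbers is zero, so $z\cdot u=0$. Thus the rational class
of $z$ lies in $V^\perp=\Lambda\otimes\Q$. In other words, a nonzero
multiple of $[z]$ lies in $\Lambda$. By Theorem \ref{top}, (1), so
does $[z]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) If $\sum n_i[\Delta_i]=0$, then the $n_i$ are all equal by
Theorem \ref{top}, (2). Taking degrees shows that they vanish.

(2) By Theorem \ref{top}, (2), we have
$\Lambda=H^m(Y)\oplus H^m(X)_{\Delta^-}$. The group $NS_r(X;\Z)$ lies
in $\Lambda$ by Proposition \ref{NL}, and it contains the second
summand. This gives the decomposition.

(3) The inclusion $\supseteq$ is clear, and the sum is direct by (2).
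Again by (2), it remains to show that the right hand side contains
every algebraic class of the form $[z]=\beta|_X$, with
$\beta\in H^m(Y)$.

We may assume that the components of $z$ are defined over a finite
extension $K'\subset\overline K$ of $K$. This is the function field
of an irreducible $k$-variety $B$ mapping to $L$. After shrinking
$B$, the cycle $z$ spreads out to a flat family of cycles $z_b$ on
smooth hypersurfaces $X_b$. The classes $[z_b]-\beta|_{X_b}$ form a
section of a local system on the connected space $B(\C)$. The
$K$-embeddings of $K'$ in $\C$ are points of $B(\C)$ at which
$X_b=X$, and there $z_b$ runs through $z_1,\dots,z_N$. The section
vanishes at one of these points, hence everywhere, so $[z_j]=[z]$ for
all $j$. By Lemma \ref{generic}, (1),
$$N[z]=\sum_j[z_j]\in NS_{r+1}(Y;\Z)+H^m(X)_\Delta.$$
Since $\sum_i[\Delta_i]=[T]|_X$, we may replace $\Delta$ by
$\Delta^-$ here, and the proof is complete.
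\end{proof}

\begin{remark}
We have not used the theorem on the Gysin map (\cite{DF}, Theorem
1.3). It states that $H_{m+1}(G)\to H_{m-1}(W)$ is injective, where
$G=G_i$, $W=G\cap X$ and $X\in|L|$ is general. Its proof, too, can be
freed from blowing-up and links, as follows.

Let $x\in H_{m+1}(G)\cong H^{m-1}(G)$ lie in the kernel. We claim
that $x=a\cup[T]$ for some $a\in H^1(G)$. This is trivial if $r=1$,
when $T=G$, so let $r\ge2$. The class $x$ restricts to zero on the
smooth variety $W-T$, hence on $G-T$ by Theorem \ref{lef}. So it
comes from some $y\in H_{m+1}(T)\subseteq H^1(T_{\reg})$. By Lemma
\ref{sing}, a general linear section $S$ of $T$ of dimension two
misses $\Sing T$. The map $H^1(T_{\reg})\to H^1(S)$ is injective by
Theorem \ref{lef}, and $H^1(G)\to H^1(S)$ is bijective because the
surface $S$ is a complete intersection of ample divisors in $G$
(\cite{Laz}, Theorem 7.1.1). Hence $y$ is the restriction of some
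$a\in H^1(G)$, which proves the claim.

The Gysin map followed by push-forward to $G$ is the product with
$d\,h$. So a nonzero multiple of $h^r\cup a$ vanishes. As $H^1(G)$ is
torsion free, the Hard Lefschetz Theorem gives $a=0$, and $x=0$.
\end{remark}

\end{document}
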